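\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\Delta}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Nbd}{\mathcal N}
\newcommand{\Z}{\mathbb Z}

\title[Reducible handle additions as Dehn fillings]{Reducible handle additions as Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a boundary component, of genus at least two, of a simple $3$--manifold $M$. Guo recently proved that two separating slopes on $F$ which give reducible handle additions can be made disjoint. We give a short proof, which needs only one of the slopes to be separating. The two handle additions are realized inside two Dehn fillings of a single manifold, and a classical theorem of Gabai shows that these fillings cannot both be reducible.
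\end{abstract}

\maketitle

\section{Introduction}

A compact orientable $3$--manifold $M$ is \emph{simple} if it is irreducible and boundary-irreducible, and all of its incompressible tori and annuli are boundary-parallel. Fix a component $F$ of $\partial M$ with genus $g(F)\ge2$. An essential simple closed curve $\gamma\subset F$ is called a \emph{slope}, and $M(\gamma)$ denotes $M$ with a $2$--handle attached along $\gamma$. The geometric intersection number of two slopes $\alpha,\beta$ is written $\D(\alpha,\beta)$.

Suppose that $M$ is simple and that $\alpha$ and $\beta$ separate $F$. Scharlemann and Wu \cite{SW} showed that $\D(\alpha,\beta)=0$ if $M(\alpha)$ is reducible and $M(\beta)$ is $\partial$-reducible. When both manifolds are reducible, the bound $\D(\alpha,\beta)\le4$ is due to Zhang, Qiu, and Li \cite{ZQL}, the bound $\D(\alpha,\beta)\le2$ to Qiu and Zhang \cite{QZ}, and the equality $\D(\alpha,\beta)=0$, conjectured in \cite{QZ}, to Guo \cite[Theorem~1.1]{Guo}. We give a short proof of Guo's theorem, in a somewhat stronger form.

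\begin{theorem}\label{thm:main}
Let $\alpha$ and $\beta$ be slopes on a boundary component $F$, with $g(F)\ge2$, of a compact orientable simple $3$--manifold $M$. Assume that at least one of them separates $F$. If $M(\alpha)$ and $M(\beta)$ are both reducible, then $\D(\alpha,\beta)=0$.
\end{theorem}

Guo's proof starts from the Qiu--Zhang bound and the two main theorems of \cite{SW}. It reduces a counterexample to genus four, builds a taut sutured structure, and applies Taylor's handle-addition theorem \cite{Taylor} to a planar surface. Taylor's theorem is a $2$--handle analogue of Lackenby's refinement of a Dehn filling theorem of Gabai \cite{Gabai}; see \cite[Section~2]{Taylor}. Our proof uses Gabai's original theorem and otherwise only standard cut-and-paste topology. It needs none of the results of \cite{SW,ZQL,QZ,Taylor,Guo}, and it treats all genera and all intersection numbers at once.

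The idea is to push $\alpha$ into the interior of $M$ and regard it as a knot $K$ in $M(\beta)$. Trivial surgery on $K$ returns $M(\beta)$. Surgery with the framing given by $F$ makes $\alpha$ bound a disk, so the resulting manifold contains $M(\alpha)$. Thus $K$ has two reducible surgeries. If $\D(\alpha,\beta)>0$, however, a double of the exterior of $K$ satisfies the hypotheses of Gabai's theorem, which allows only one.

Two devices in this argument are borrowed. The relation between surface-framed surgery and handle addition is classical; see, for example, \cite[Section~2]{Dean}. Closing up the boundary components of higher genus in order to apply Gabai's theorem is a trick of Luecke, recorded in \cite[Remark~4.2]{Wu} and \cite[Section~4]{Gordon}; our doubling is a variant of it. We do not address the case of two $\partial$-reducible additions, for which see \cite{LQZ,LZ}.

Section~2 states Gabai's theorem and some elementary facts about a compression body. Section~3 studies the exterior of $K$ in that compression body. Section~4 forms the double and proves Theorem~\ref{thm:main}.

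\section{Preliminaries}

Manifolds are compact and orientable, and homology has integer coefficients. A $3$--manifold is \emph{atoroidal} if each incompressible torus in it is boundary-parallel.

\subsection{Reducible Dehn fillings and Gabai's theorem}

If $r$ is a slope on a torus component $T$ of $\partial Y$, we write $Y[r]$ for the Dehn filling of $Y$ along $r$. We use the following case of \cite[Theorem~1.8]{Gabai}.

\begin{theorem}[Gabai]\label{thm:Gabai}
Let $Y$ be a connected, irreducible, atoroidal $3$--manifold whose boundary consists of at least two tori. Let $T$ be one of them, and suppose that $H_2(Y,\partial Y-T)\ne0$. Then, up to isotopy, there is at most one slope $r\subset T$ for which $Y[r]$ is reducible.
\end{theorem}

\begin{remark}\label{rmk:Gabai}
Gabai's conclusion is that all fillings but at most one carry taut foliations; see also \cite[Theorem~2.8]{Ni}. Such a filling is irreducible or is $S^2\times S^1$, and ours have nonempty boundary. The formulation in terms of reducible fillings appears in \cite[Section~4]{Gordon}. The homological hypothesis holds whenever $b_1(Y)\ge3$, because
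\[
H_2(Y,\partial Y-T)\cong H^1(Y,T)\cong\ker\bigl(H^1(Y)\to H^1(T)\bigr).
\]
\end{remark}

\subsection{The compression body of a separating slope}

Let $\beta\subset F$ be a separating slope. Let $C$ be obtained from $F\times[0,1]$ by attaching a $2$--handle along $\beta\times\{1\}$, and identify $F$ with $F\times\{0\}$. Then
\[
\partial_-C=\partial C-F=F_1\sqcup F_2,
\]
where $F_1$ and $F_2$ have positive genus. The core of the handle together with $\beta\times[0,1]$ is a disk $E$ with $\partial E=\beta$, and it cuts $C$ into $F_1\times I$ and $F_2\times I$. Hence $C$ is irreducible and $\pi_1C=\pi_1F_1*\pi_1F_2$.

\begin{lemma}\label{lem:C}
The compression body $C$ has the following properties.
\begin{enumerate}
\item A slope $\delta\subset F$ with $\D(\delta,\beta)>0$ is not conjugate in $\pi_1C$ into $\pi_1F_1$ or $\pi_1F_2$. In particular, it is not null-homotopic in $C$.
\item A slope $\delta\subset F$ which is null-homotopic in $C$ is isotopic to $\beta$.
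\item An incompressible torus in $C$, or an incompressible annulus in $C$ with boundary in $\partial_-C$, is parallel into $\partial_-C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to homotopy, the inclusion $F\to C$ is the map $F\to F_1\vee F_2$ which collapses $\beta$ to a point. Put $\delta$ in minimal position with $\beta$. If the curves meet, then the arcs of $\delta-\beta$ become simple loops lying alternately in $F_1$ and $F_2$. None of these loops bounds a disk, since there are no bigons between $\delta$ and $\beta$. So $\delta$ is a cyclically reduced word of length at least two in the free product, which proves~(1). If $\delta$ misses $\beta$ and is not isotopic to it, then $\delta$ is an essential curve in $F_1$ or $F_2$. With~(1), this proves~(2).

A surface as in~(3) meets $E$ only in circles, and these can be removed by an innermost-disk isotopy. It then lies in some $F_i\times I$, with its boundary, if any, in the end $F_i$. By \cite[Corollary~3.2]{Waldhausen}, an incompressible surface in $F_i\times I$ with boundary in one end is parallel into that end.
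\end{proof}

\section{Reduction to Dehn filling}

From now on, $\alpha$ and $\beta$ are slopes on $F$ such that $\beta$ is separating and $\D(\alpha,\beta)>0$. In the compression body $C$ of $\beta$, set
\[
K=\alpha\times\{\tfrac12\},\qquad W=C-\Int\Nbd(K),\qquad T=\partial\Nbd(K).
\]
The annulus $A=W\cap(\alpha\times[0,\frac12])$ joins $\alpha\subset F$ to a slope $\lambda\subset T$, and it is incompressible by Lemma~\ref{lem:C}(1). Let $\mu\subset T$ be a meridian of $K$. The slopes $\lambda$ and $\mu$ meet once, so they are not isotopic. Filling $T$ along $\mu$ makes $\beta$ bound a disk, and filling along $\lambda$ makes $\alpha$ bound a disk. We need two properties of the unfilled manifold $W$.

\begin{lemma}\label{lem:irreducible}
The manifold $W$ is irreducible and boundary-irreducible.
\end{lemma}

\begin{proof}
A sphere in $W$ bounds a ball in $C$. This ball misses $K$, which is not null-homotopic, so $W$ is irreducible. Since $W$ is not a solid torus, it follows that $T$ is incompressible. The surface $\partial_-C$ is incompressible already in $C$.

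Suppose that $D\subset W$ is a compressing disk for $F$. By Lemma~\ref{lem:C}(2), $\partial D$ is isotopic to $\partial E$. Since $C$ is irreducible, $D$ is isotopic to $E$ in $C$. Thus $K$ can be isotoped off $E$, contrary to Lemma~\ref{lem:C}(1).
\end{proof}

\begin{lemma}\label{lem:parallel}
Let $S\subset W$ be an incompressible torus, or an incompressible annulus with $\partial S\subset\partial_-C$. Then $S$ is boundary-parallel in $W$.
\end{lemma}

\begin{proof}
Since $W$ is irreducible and $\partial S\cap\partial A=\varnothing$, we may isotope $S$ so that $S\cap A$ consists of circles essential in both surfaces.

\smallskip
\noindent\emph{Case 1.} $S\cap A=\varnothing$. Then $S$ lies in the manifold $C'\subset W$ obtained from $C$ by removing a regular neighborhood of $\alpha\times[0,\frac12]$. There is a homeomorphism $C'\to C$ fixing $\partial_-C$, so $S$ is parallel into $\partial_-C$ within $C'$, by Lemma~\ref{lem:C}(3).

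\smallskip
\noindent\emph{Case 2.} $S\cap A\ne\varnothing$. Each circle of $S\cap A$ is homotopic to $\alpha$ in $C$. By Lemma~\ref{lem:C}(1), $S$ must be a torus, and in $C$ it is neither parallel into $\partial_-C$ nor contained in a ball. It therefore compresses in $C$, by Lemma~\ref{lem:C}(3), and bounds a solid torus $V\subset C$. As $S$ is incompressible in $W$, we have $K\subset V$.

The circles of $S\cap A$ are parallel on $S$, and each winds $n$ times around $V$, where $n\ge1$ because $\alpha$ is not null-homotopic. Attach a $2$--handle to $C$ along $\alpha$. The circle of $S\cap A$ nearest to $F$ then bounds a disk in $C(\alpha)$ whose interior misses $V$. A regular neighborhood of the union of $V$ and this disk is bounded by a sphere and has first homology $\Z/n$. Hence $\Z/n$ is a direct summand of
\[
H_1(C(\alpha))=H_1(F)/\langle[\alpha],[\beta]\rangle.
\]
This group is torsion-free, since $[\beta]=0$ and $[\alpha]$ is zero or primitive. Thus $n=1$.

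The circle of $S\cap A$ nearest to $T$ is therefore a longitude of $V$, and it cobounds an annulus in $V$ with $K$. So $K$ is a core of $V$, and $S$ is parallel to $T$.
\end{proof}

\section{The two-filling contradiction}

\subsection{An atoroidal double}

Let $M$ and $F$ be as in Theorem~\ref{thm:main}, and put
\[
X=M\cup_FW.
\]
This is the exterior of $K$ in $M\cup_FC\cong M(\beta)$. No component of $\partial X$ is a sphere, since $M$ is irreducible and is not a ball. Let $G$ be the union of the components of $\partial X$ of genus at least two. If $G\ne\varnothing$, let $X'$ be a mirror copy of $X$; if $G=\varnothing$, let $X'=\varnothing$. Define
\[
Y=X\cup_GX'.
\]

\begin{proposition}\label{prop:Y}
The pair $(Y,T)$ satisfies the hypotheses of Theorem~\ref{thm:Gabai}.
\end{proposition}

\begin{proof}
The manifold $Y$ is connected, and its boundary consists of tori. Besides $T$, these include the mirror copy of $T$ if $G\ne\varnothing$, and $F_1$ if $G=\varnothing$. The first Betti number of a $3$--manifold is at least the total genus of its boundary. Since $Y$ retracts onto $X$ and $\partial X\supset T\cup F_1\cup F_2$, we get $b_1(Y)\ge b_1(X)\ge3$. So $H_2(Y,\partial Y-T)\ne0$ by Remark~\ref{rmk:Gabai}.

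Let $\Sigma$ be the union of $G$ and the copies of $F$ in $Y$. It cuts $Y$ into copies of $M$ and $W$. These pieces are irreducible and boundary-irreducible, by hypothesis and Lemma~\ref{lem:irreducible}. Hence $\Sigma$ is incompressible and $Y$ is irreducible.

Let $S\subset Y$ be an incompressible torus, isotoped to meet $\Sigma$ minimally. If $S\cap\Sigma\ne\varnothing$, then $\Sigma$ cuts $S$ into annuli, each incompressible and not boundary-parallel in its piece. The simple manifold $M$ contains no such annulus, so $S$ misses the copies of $M$, and in particular those of $F$. Each annulus thus lies in a copy of $W$ and has its boundary in $\partial_-C$, contrary to Lemma~\ref{lem:parallel}.

Therefore $S$ lies in a single piece. It is parallel to a boundary torus of that piece, by the simplicity of $M$ or by Lemma~\ref{lem:parallel}. No component of $\Sigma$ is a torus, so this torus lies in $\partial Y$. Thus $Y$ is atoroidal.
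\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Name the slopes so that $\beta$ is separating. Assume that $\D(\alpha,\beta)>0$, and construct $W\subset X\subset Y$ as above. We show that $Y[\mu]$ and $Y[\lambda]$ are both reducible.

Let $(\gamma,r)$ be either $(\beta,\mu)$ or $(\alpha,\lambda)$. Then $\gamma$ bounds a properly embedded disk $D\subset W[r]$ such that each component of $W[r]-D$ meets $\partial_-C$. Indeed, in $W[\mu]=C$ we take $D=E$. In $W[\lambda]$ we take the union of $A$ and a meridian disk of the filling solid torus; this disk is nonseparating, because the core of the solid torus crosses it once. In both cases
\[
N=M\cup\Nbd_{W[r]}(D)\subset X[r]
\]
is a copy of $M(\gamma)$, and each component of $X[r]-N$ meets $\partial X[r]$.

Let $S\subset\Int N$ be a reducing sphere for $N$, and suppose that $S$ bounds a ball $B$ in $Y[r]=X[r]\cup X'$. If $X'$ is nonempty, then it is connected, misses $S$, and meets $\partial Y[r]$, so it misses $B$. Hence $B\subset\Int X[r]$. In the same way, each component of $X[r]-N$ misses $S$ and meets $\partial X[r]$, so it misses $B$. Then $B\subset N$, contrary to the choice of $S$. So $Y[r]$ is reducible.

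Since $\mu$ and $\lambda$ are not isotopic, this contradicts Proposition~\ref{prop:Y} and Theorem~\ref{thm:Gabai}. Hence $\D(\alpha,\beta)=0$.
\end{proof}

\end{document}
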